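\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Decay of canonical Gaussian windows and Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each lattice $\Lambda\subset\R^2$ of covolume $\alpha<1$, the time-frequency shifts of the Gaussian along $\Lambda$ form a frame. We find the exact rate of exponential decay of its canonical dual window, and of the Fourier coefficients of the associated projection in the rotation algebra $A_\alpha$. For irrational $\alpha$ the rate is given by the Voronoi cell of $\alpha^{-1}\Lambda$, and the canonical tight window has the same rate. For rational $\alpha$ it is given by the zeros of an explicit theta function of two variables. There is no lattice for which either window decays faster than exponentially.
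\end{abstract}

\maketitle

The time-frequency shift by $z=(x,\xi)\in\R^2$ is the unitary operator
$$(T_zf)(t)=e^{-\pi ix\xi+2\pi i\xi t}f(t-x)$$
on $L^2(\R)$. The Gaussian $g(t)=2^{1/4}e^{-\pi t^2}$ and a lattice $\Lambda\subset\R^2$ of covolume $\alpha$ define the frame operator
$$Sf=\sum_{\lambda\in\Lambda}\langle f,T_\lambda g\rangle T_\lambda g .$$
By the theorem of Lyubarskii and of Seip and Wallst\'en (\cite{Ly},\cite{SW}), $S$ is invertible when $\alpha<1$, which we assume throughout. Three objects are then attached to $\Lambda$:
$$\gamma=S^{-1}g,\qquad \varphi=S^{-1/2}g,\qquad e=\sum_{\lambda\in\Lambda}\langle\gamma,T_\lambda g\rangle T_\lambda .$$
The canonical dual window $\gamma$ gives the expansions in the system $(T_\lambda g)$ with the smallest coefficients. The canonical tight window $\varphi$ is used to build Wilson bases (\cite{DJJ}) and orthogonal transmission pulses (\cite{S}). The operator $e$ is a projection of trace $\alpha$ in the rotation algebra $A_\alpha=C^*(T_\lambda;\lambda\in\Lambda)$. For square lattices it is the Fourier invariant projection constructed by Boca (\cite{Bo}), and its link with frames is due to Luef (\cite{L}).

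This paper is concerned with the problem of how fast these objects decay. They are known to decay at some exponential rate (\cite{BJ},\cite{DP},\cite{S}), but the general arguments only give a small exponent that depends on the frame bounds. Explicit formulae exist at integer densities $\alpha^{-1}$. Janssen (\cite{J3}) computed $\gamma$ for rectangular lattices of even density, and Boca (\cite{Bo}) wrote $e$ as a quotient of theta functions for square lattices of integer density. For rational $\alpha$, B\"olcskei and Janssen (\cite{BJ}) proved that decay faster than exponential in both time and frequency is equivalent to the constancy of the Zibulski--Zeevi determinant, and that at integer densities it forces the frame to be tight. As far as we know, the true rate has not been found at any non-integer density, and for irrational $\alpha$ it was not even known to be finite. Some non-canonical dual windows do have Gaussian decay (\cite{J1}).

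To describe the decay in all directions at once, we associate with a function $F$ on a subset of $\R^2$ the convex set
$$\KK(F)=\Big\{w\in\R^2;\ \sup_z|F(z)|\,e^{\pi w\cdot z}<\infty\Big\}$$
and call its interior $K(F)$ the \emph{decay domain} of $F$. For $f\in L^2(\R)$, $K(f)$ denotes the decay domain of $z\mapsto\langle f,T_zg\rangle$. For an element of a rotation algebra it denotes that of the Fourier coefficients. We also set
$$\Gamma=\alpha^{-1}\Lambda,\qquad V=\big\{w\in\R^2;\ w\cdot\mu<\tfrac12|\mu|^2\ \text{ for all }\mu\in\Gamma\setminus\{0\}\big\},$$
so that $V$ is the open Voronoi cell of the adjoint lattice $\Gamma$.

In the first section we prove that, for every lattice,
$$K(\varphi)\subset K(\gamma)=K(e)\subset V .$$
Section 2 contains the main result, which is that
$$K(\varphi)=K(\gamma)=K(e)=V\qquad\text{for every irrational }\alpha\in(0,1).$$
Thus, with $\|z\|_V=\sup_{w\in V}w\cdot z$, both $\langle\gamma,T_zg\rangle$ and $\langle\varphi,T_zg\rangle$ are $O(e^{-(\pi-\varepsilon)\|z\|_V})$ for all $\varepsilon>0$, and no larger norm has this property. No Diophantine condition is needed, and the rate does not deteriorate as $\alpha\to1$, although the lower frame bound tends to zero. For instance, if $\Lambda=\sqrt\alpha\,\Z^2$ and $\alpha$ is irrational, the coefficient of $e$ at $\sqrt\alpha\,(m,n)$ is
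$$O\big(e^{-(\frac\pi2-\varepsilon)(|m|+|n|)}\big),$$
and the constant $\frac\pi2$ is optimal.

The third section treats $\alpha=\frac pq$, $\gcd(p,q)=1$. We show that the Zibulski--Zeevi determinant is a multiple of the theta function
$$\Theta(w)=\sum_{\mu=m\mu_1+n\mu_2}(-1)^{qmn}e^{p\pi(w\cdot\mu-\frac12|\mu|^2)},\qquad w\in\C^2,$$
where $\mu_1,\mu_2$ is a basis of $\Gamma$. The domain $K(\gamma)$ is then the component of $0$ in the complement of $\{\re w;\ \Theta(w)=0\}$. For rational $\alpha$ we do not determine $K(\varphi)$ exactly; we locate it up to a factor $1-O(1/p)$. For $\Lambda=c\Z\times d\Z$ the results give
$$\limsup_{|t|\to\infty}\frac{\log|\gamma(t)|}{|t|}\geq-\frac{\pi}{2d},$$
with equality if and only if $cd$ is irrational or has an even denominator.

As in \cite{Bo}, we work with the inner product of the Gaussian with itself in Rieffel's bimodule (\cite{R}). This is a quantum theta function in the sense of Manin (\cite{M},\cite{LM}). We ask how far it stays invertible under imaginary translations, and study its Fuglede--Kadison determinant as an analogue of the Ronkin function of a Laurent series (see \cite{PR}). For irrational $\alpha$ this function has integral slopes. That is a form of Avila's quantization of the acceleration (\cite{A}, see also \cite{AJS},\cite{GJYZ}), and in the appendix we deduce it from a theorem of Deninger (\cite{De}). The slopes and a quadratic upper bound force the function to be constant on $V$. We pass from there to decay by Cramer's rule, as is customary for quasi-periodic operators (\cite{BG}).

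\section{Decay domains and an upper bound for every lattice}

We first fix the setting. With $[z,z']=\xi x'-x\xi'$ one has
\begin{equation}\label{weyl}
T_zT_{z'}=e^{\pi i[z,z']}T_{z+z'},\qquad T_{z/2}T_{z'}T_{z/2}=T_{z+z'},\qquad \langle g,T_zg\rangle=e^{-\frac\pi2|z|^2}.
\end{equation}
The lattice $\Gamma$ has covolume $\theta=\alpha^{-1}$. Let $\A=C^*(T_\mu;\mu\in\Gamma)$. Conjugation by the operators $T_z$ gives automorphisms
$$\rho_v(T_\mu)=e^{\pi iv\cdot\mu}T_\mu,\qquad v\in\R^2,$$
so $\A$ is the rotation algebra $A_\theta$. We write $\tau$ for its canonical trace and $\hat b(\mu)=\tau(bT_\mu^*)$ for the Fourier coefficients of $b\in\A$.

For Schwartz functions $f_1,f_2$ we have the identity of Rieffel and Janssen (\cite{R},\cite{J2})
\begin{equation}\label{figa}
\alpha\sum_{\lambda\in\Lambda}\langle\,\cdot\,,T_\lambda f_1\rangle T_\lambda f_2=\sum_{\mu\in\Gamma}\langle f_2,T_\mu f_1\rangle T_\mu .
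\end{equation}
In particular $\alpha S$ equals the positive invertible element
$$a=\sum_{\mu\in\Gamma}e^{-\frac\pi2|\mu|^2}T_\mu\in\A ,$$
whence $\gamma=\alpha a^{-1}g$ and $\varphi=\alpha^{1/2}a^{-1/2}g$.

\begin{lem}\label{transfer}
$K(bg)=K(b)$ for every $b\in\A$, and $K(e)=K(\gamma)$.
\end{lem}

\begin{proof}
We use a dual window with Gaussian decay, as in \cite{J1},\cite{GL}. The Bargmann transform $B$ maps $L^2(\R)$ onto the Fock space and satisfies $\langle f,T_zg\rangle=(Bf)(x-i\xi)e^{-\pi|z|^2/2}$ (see \cite[Ch.~3]{G}). The modified Weierstrass function $\sigma$ of the lattice $\{x-i\xi;(x,\xi)\in\Gamma\}$ has simple zeros on this lattice, $\sigma'(0)=1$ and $|\sigma(\zeta)|\leq Ce^{\pi\alpha|\zeta|^2/2}$. Hence $Bh=\sigma(\zeta)/\zeta$ defines a Schwartz function $h$ with
$$\langle h,T_\mu g\rangle=\delta_{\mu,0}\quad(\mu\in\Gamma),\qquad |\langle h,T_zg\rangle|\leq Ce^{-\frac\pi2(1-\alpha)|z|^2}.$$
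For finite sums $b$, and then by continuity for all $b\in\A$, we have $\hat b(\mu)=\langle bg,T_\mu h\rangle$ and $\langle bg,T_zg\rangle=\sum_\mu\hat b(\mu)\langle T_\mu g,T_zg\rangle$. Using the orthogonality relations for the first formula, we get
\begin{align*}
|\hat b(\mu)|&\leq C\int_{\R^2}|\langle bg,T_zg\rangle|\,e^{-\frac\pi2(1-\alpha)|z-\mu|^2}dz,\\
|\langle bg,T_zg\rangle|&\leq\sum_{\mu}|\hat b(\mu)|\,e^{-\frac\pi2|z-\mu|^2}.
\end{align*}
Convolution with a Gaussian preserves a bound $O(e^{-\pi w\cdot z})$, so $K(bg)=K(b)$.

The coefficients of $e$ are samples of $\langle\gamma,T_zg\rangle$, so $K(\gamma)\subset K(e)$. Conversely, \eqref{figa} with $f_1=g$, $f_2=h$ gives $\gamma=\alpha\sum_\lambda\langle\gamma,T_\lambda g\rangle T_\lambda h$, and the same argument shows that $K(e)\subset K(\gamma)$.
\end{proof}

For $b\in\A$ and $w\in K(b)+i\R^2$ the series
$$b^w=\sum_{\mu\in\Gamma}\hat b(\mu)e^{\pi w\cdot\mu}T_\mu$$
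converges absolutely and depends holomorphically on $w$. We have $b^{w+iv}=\rho_v(b^w)$ and $\tau(b^w)=\tau(b)$. Moreover $K(b)\cap K(c)\subset K(bc)$, and $(bc)^w=b^wc^w$ on this intersection. If $b=b^*$, then $K(b)$ is symmetric and $(b^w)^*=b^{-w}$ for real $w$. We call $b$ \emph{entire} if $K(b)=\R^2$.

\begin{lem}\label{hol}
Let $b\in\A$ be entire.

{\em (i)} Let $\Omega\subset\R^2$ be a connected open neighbourhood of $0$. If $f$ is holomorphic on an open set containing $\operatorname{spec}(b^w)$ for all $w\in\Omega$, then $\Omega\subset K(f(b))$.

{\em (ii)} If $b$ is invertible, then $K(b^{-1})$ is the component of $0$ in the open set $\{w\in\R^2;\ b^w\text{ is invertible}\}$.
\end{lem}

\begin{proof}
(i) The function $w\mapsto e^{-\pi w\cdot\mu}\tau\big(f(b^w)T_\mu^*\big)$ is holomorphic on $\Omega+i\R^2$. It does not depend on the imaginary part of $w$, since $f(b^{w+iv})=\rho_v(f(b^w))$. So it is constant, and $|\widehat{f(b)}(\mu)|e^{\pi w\cdot\mu}\leq\|f(b^w)\|$ for $w\in\Omega$.

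(ii) By (i) the component lies in $K(b^{-1})$. Conversely, $K(b^{-1})$ is convex, and $(b^{-1})^w$ is an inverse of $b^w$ at each of its points.
\end{proof}

The element $a$ is entire. Shifting the summation index gives its functional equation (compare \cite{M}):
\begin{equation}\label{fe}
a^{w+\nu}=e^{\pi w\cdot\nu+\frac\pi2|\nu|^2}\,T_\nu\,\rho_{v_\nu}(a^w),\qquad w\in\C^2,\ \nu\in\Gamma,
\end{equation}
where $v_\nu\in\R^2$ is defined by $v_\nu\cdot\mu=[\mu,\nu]$.

Let $\Delta(b)=\exp\tau(\log|b|)$ be the Fuglede--Kadison determinant (\cite{FK}). It is multiplicative, satisfies $\Delta(b^*)=\Delta(b)\leq\|b\|$, and is invariant under $\rho_v$. Along a smooth path of invertible elements,
$$\frac d{ds}\log\Delta(b_s)=\re\tau(b_s^{-1}b_s').$$
By Brown's theorem (\cite[\S3]{Br}), $\log\Delta$ is subharmonic on holomorphic families. For $t\geq0$ we set
$$N_t(w)=\log\Delta(a^w+t).$$
This function is plurisubharmonic on $\C^2$, independent of the imaginary part of $w$, and finite at $0$. Therefore $N_t$ is a finite convex function on $\R^2$, and it is even.

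\begin{prop}\label{upper}
For every lattice, $0\in K(\varphi)\subset K(\gamma)=K(e)\subset V$.
\end{prop}

\begin{proof}
Lemma \ref{hol} (i) gives $0\in K(a^{-1/2})$, and $K(a^{-1/2})\subset K(a^{-1})$ because $a^{-1}=(a^{-1/2})^2$. By Lemma \ref{transfer} it remains to show that $\Omega=K(a^{-1})$ lies in $V$.

Let $c_j$ be the partial derivative of $a^w$ with respect to $w_j$ at $0$. On $\Omega$ we have
$$\partial_jN_0(w)=\re\tau\big((a^{-1})^wc_j^w\big)=\re\tau(a^{-1}c_j).$$
So $N_0$ is affine on $\Omega$, and being even it is constant there. By \eqref{fe}, on the open set $\Omega+\nu$ it equals the affine function
$$N_0(0)+\pi\big(w\cdot\nu-\tfrac12|\nu|^2\big).$$
By convexity $N_0$ dominates this function everywhere. Hence $w\cdot\nu\leq\frac12|\nu|^2$ for all $w\in\Omega$ and $\nu\in\Gamma$. Since $\Omega$ is open, $\Omega\subset V$.
\end{proof}

The reverse inclusions rest on the following factorization.

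\begin{lem}\label{factor}
Let $w\in\R^2$, $t\geq0$ and $a_\pm=T_{\pm w/2}\,a\,T_{\pm w/2}^*$. There is a contraction $c\in\A$ such that
\begin{equation}\label{fact}
a^w+t=e^{\frac\pi2|w|^2}(a_++t)^{1/2}\,c\,(a_-+t)^{1/2}.
\end{equation}
In particular
\begin{equation}\label{quad}
N_t(w)\leq N_t(0)+\tfrac\pi2|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\kappa=e^{\pi|w|^2/2}\geq1$ and $g_\pm=T_{\pm w/2}g$. Define $C_\pm:L^2(\R)\to\ell^2(\Lambda)$ by $C_\pm f=\alpha^{1/2}(\langle f,T_\lambda g_\pm\rangle)_\lambda$. By \eqref{weyl}, $\langle g_+,T_\mu g_-\rangle=e^{-\pi|\mu-w|^2/2}$. Thus \eqref{figa} gives
$$a^w=\kappa\,C_+^*C_-,\qquad a_\pm=C_\pm^*C_\pm .$$
For $f,f'\in L^2(\R)$ the Cauchy--Schwarz inequality yields
\begin{align*}
|\langle(a^w+t)f,f'\rangle|&\leq\kappa\big(\|C_-f\|\,\|C_+f'\|+t\|f\|\,\|f'\|\big)\\
&\leq\kappa\,\|(a_-+t)^{1/2}f\|\,\|(a_++t)^{1/2}f'\| .
\end{align*}
Since $a_\pm+t$ are invertible in $\A$, this is \eqref{fact}. Each $a_\pm$ is of the form $\rho_v(a)$, so \eqref{quad} follows on taking determinants.
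\end{proof}

\section{The exact decay for irrational $\alpha$}

In this section $\alpha$ is irrational. Given a basis $\mu_1,\mu_2$ of $\Gamma$, put $U=T_{\mu_1}$ and $W=T_{\mu_2}$. Then $\A=C(\T)\rtimes\Z$, where $C(\T)=C^*(U)$, $\T=\R/\Z$, and $W$ implements the rotation by an irrational angle $\omega=\pm\theta$. An entire element can be written as $b=\sum_kb_kW^k$, with $b_k\in C(\T)$ and $\sum_k\|b_k\|e^{s|k|}<\infty$ for all $s$. For $s\in\R$ we set
$$b(s)=\sum_ke^{ks}b_kW^k,\qquad L_b(s)=\log\Delta(b(s)).$$
If $\nu_1,\nu_2$ is the dual basis, $\nu_i\cdot\mu_j=\delta_{ij}$, then $b(s)=b^{s\nu_2/\pi}$. The following fact is proved in the appendix.

\begin{prop}\label{quant}
Let $b$ be entire and $s_0<s_1$. If $b(s_0)$ and $b(s_1)$ are invertible, then $L_b$ is piecewise affine on $[s_0,s_1]$ and all its slopes are integers.
\end{prop}

\begin{lem}\label{flat}
$N_t(w)\leq N_t(0)$ for all $t\geq0$ and $w\in V$.
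\end{lem}

\begin{proof}
Choose $r,M>0$ such that $a^w$ is invertible and $\|(a^w)^{-1}\|\leq M$ for $|w|\leq r$. By \eqref{fe}, $a^{w+\nu}+t$ is invertible whenever $|w|\leq r$ and $\nu\in\Gamma$ satisfies $e^{\pi|\nu|^2/2-\pi r|\nu|}>Mt$. This holds for all but finitely many $\nu$.

A half-line in $\R^2/\Gamma$ is either dense, or it is a closed geodesic parallel to a primitive vector $\mu\in\Gamma$. In the second case its lifts are parallel lines at distance $\theta/|\mu|$ from each other. So, outside finitely many exceptional directions, every half-line in $\R^2$ passes within distance $r$ of infinitely many points of $\Gamma$.

Choose the basis of $\Gamma$ so that neither $\nu_1$ nor $\nu_2$ has an exceptional direction. On every line parallel to $\nu_j$, the element $a^w+t$ is then invertible at points arbitrarily far out on both sides. We apply Proposition \ref{quant} to $b=a^{w_0}+t$, for any $w_0\in\R^2$ and for both orderings of the basis. It shows that $\nabla N_t\cdot\nu_j\in\pi\Z$, $j=1,2$, wherever $N_t$ is differentiable. In other words, $\nabla N_t\in\pi\Gamma$ at such points.

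Let $w\in V$ be a point of differentiability, with $\nabla N_t(w)=\pi\nu$ and $\nu\in\Gamma$. Convexity and \eqref{quad} give
$$N_t(w)+\pi\nu\cdot(\nu-w)\leq N_t(\nu)\leq N_t(0)+\tfrac\pi2|\nu|^2 .$$
Therefore $N_t(w)\leq N_t(0)+\pi(w\cdot\nu-\frac12|\nu|^2)\leq N_t(0)$. Such points are dense in $V$, and $N_t$ is continuous.
\end{proof}

We return to an arbitrary basis of $\Gamma$.

\begin{prop}\label{decay}
Let $b$ be entire and self-adjoint, with $b\geq\beta>0$. Suppose that $L_b(s)\leq L_b(0)$ for some $s>0$. Then for every $s'\in(0,s)$ there is a constant $C$ such that
$$\big|\widehat{b^{-1}}(m\mu_1+k\mu_2)\big|\leq Ce^{-s'|k|},\qquad m,k\in\Z .$$
\end{prop}

\begin{proof}
For $x\in\T$ consider the representation $c\mapsto c_x$ of $\A$ on $\ell^2(\Z)$ with matrix entries $c_x(j,k)=c_{j-k}(x+j\omega)$. Let $c_x^I$ be the compression of $c_x$ to a finite interval $I\subset\Z$. For $c\in\A$ and $F$ continuous on $[0,\infty)$,
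\begin{equation}\label{szego}
\frac1{|I|}\operatorname{Tr}F\big((c_x^I)^*c_x^I\big)\longrightarrow\tau\big(F(c^*c)\big)\quad\text{as }|I|\to\infty,
\end{equation}
uniformly in $x$ and in the position of $I$. Indeed, suppose that $F$ is a polynomial and that $c$ is a Laurent polynomial in $W$. Then the trace differs by $O(1)$ from $\sum_{j\in I}F(c^*c)_0(x+j\omega)$, and the rotation is uniquely ergodic. The general case follows by uniform approximation.

Fix $\delta>0$ with $2\delta<s-s'$. Since $b_x^I\geq\beta$, \eqref{szego} gives
$$\det b_x^I\geq e^{|I|(L_b(0)-\delta/3)}$$
for large $|I|$ and all $x$. Next let $c=b(s)$, and choose $\varepsilon>0$ such that
$$\tfrac12\tau\big(\log(c^*c+\varepsilon^2)\big)<L_b(0)+\delta/3 .$$
This is possible because the left side decreases to $L_b(s)$ as $\varepsilon\to0$. We have $c_x^I=Eb_x^IE^{-1}$ with $E=\operatorname{diag}(e^{sj})$, so $c_x^I$ and $b_x^I$ have the same determinant. Let $\sigma_1,\dots,\sigma_{|I|}$ be the singular values of $c_x^I$. For large $|I|$ and all $x$, \eqref{szego} now yields
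$$\|(c_x^I)^{-1}\|=\frac1{\min_i\sigma_i}\leq\frac{\prod_i(\sigma_i^2+\varepsilon^2)^{1/2}}{\varepsilon\det b_x^I}\leq e^{\delta|I|}.$$
The matrix $G^I=(b_x^I)^{-1}$ is self-adjoint and equals $E^{-1}(c_x^I)^{-1}E$, so
\begin{equation}\label{finite}
|G^I(j,k)|\leq e^{\delta|I|-s|j-k|},\qquad j,k\in I .
\end{equation}

Let $G=(b_x)^{-1}$ and $I=[j-R,j+R]$, with $R$ a large integer. Restricting the identity $b_xG=1$ to the rows in $I$ gives
$$G(j,k)=G^I(j,k)\,\mathbf 1_I(k)-\sum_{l\in I,\ n\notin I}G^I(j,l)\,b_x(l,n)\,G(n,k).$$
With $C_1=e^\delta\sum_l\|b_l\|e^{s|l|}$, it follows from \eqref{finite} that
$$|G(j,k)|\leq\beta^{-1}\mathbf 1_{|j-k|\leq R}+C_1e^{2\delta R}\sum_{|n-j|>R}e^{-s|n-j|}|G(n,k)| .$$
Fix $R$, independent of $x$, so large that also
$$C_1e^{2\delta R}\sum_{|l|>R}e^{-(s-s')|l|}\leq\tfrac12 .$$
For given $k$ and $M>0$, the number $Y=\sup_je^{s'\min(|j-k|,M)}|G(j,k)|$ is finite and satisfies $Y\leq\beta^{-1}e^{s'R}+\frac12Y$. Letting $M\to\infty$ we obtain
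$$|G(j,k)|\leq2\beta^{-1}e^{s'R}e^{-s'|j-k|}$$
for all $x$. Thus $\|(b^{-1})_k\|\leq2\beta^{-1}e^{s'R}e^{-s'|k|}$, which proves the statement.
\end{proof}

\begin{thm}\label{irr}
If $\alpha\in(0,1)$ is irrational, then $K(\varphi)=K(\gamma)=K(e)=V$.
\end{thm}

\begin{proof}
Let $t\geq0$ and $b=a+t$. Suppose that $w\in V\setminus\{0\}$ is orthogonal to a primitive vector $\mu_1\in\Gamma$. Complete $\mu_1$ to a basis with $s'=\pi w\cdot\mu_2>0$, so that $w=s'\nu_2/\pi$. Since $V$ is open, Lemma \ref{flat} gives $L_b(s)\leq L_b(0)$ for some $s>s'$. By Proposition \ref{decay}, $w\in\KK(\widehat{b^{-1}})$.

These points $w$ are dense in $V$ and $\KK(\widehat{b^{-1}})$ is convex. Hence $V\subset K(b^{-1})$, and $a^w+t$ is invertible for all $w\in V$ by Lemma \ref{hol} (ii).

As $t\geq0$ was arbitrary, $\operatorname{spec}(a^w)$ does not meet $(-\infty,0]$ for $w\in V$. Lemma \ref{hol} (i), with $f(\zeta)=\zeta^{-1/2}$, gives $V\subset K(a^{-1/2})=K(\varphi)$. Proposition \ref{upper} completes the proof.
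\end{proof}

\section{The case $\alpha=p/q$ and a theta function of two variables}

Let $\alpha=\frac pq$ with $\gcd(p,q)=1$, and keep the notation $U,W$. Now $UW=e^{\pm2\pi iq/p}WU$. We fix an irreducible representation $\varrho:\A\to M_p(\C)$ with $\det\varrho(U)=\det\varrho(W)=1$. Every irreducible representation is equivalent to some $\varrho\circ\rho_v$, and the matrices $\varrho(\rho_v(S))$ are the Zibulski--Zeevi matrices of the frame. For $t\geq0$ we consider the entire function
$$D_t(w)=\det\varrho(a^w+t),\qquad w\in\C^2 .$$
For real $w$, the element $a^w+t$ is invertible if and only if $D_t$ has no zero on $w+i\R^2$.

If $v\cdot\Gamma\subset\frac2p\Z$, then $\rho_v$ multiplies $U$ and $W$ by $p$-th roots of unity, so $\varrho\circ\rho_v$ is equivalent to $\varrho$. Thus $D_t$ has the periods $iv$, and
$$D_t(w)=\sum_{\mu\in\Gamma}d_\mu(t)e^{p\pi w\cdot\mu}.$$
The coefficient $d_0(t)$ is the mean value of the positive function $v\mapsto D_t(iv)$, so $d_0(t)>0$.

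\begin{prop}\label{det}
{\em (i)} $D_0=d_0(0)\,\Theta$, where $\Theta$ is the theta function of the introduction.

{\em (ii)} $|d_\nu(t)|\leq d_0(t)e^{-p\pi|\nu|^2/2}$ for all $t\geq0$ and $\nu\in\Gamma$.
\end{prop}

\begin{proof}
(i) For $\nu=m\mu_1+n\mu_2$ we have $T_\nu=e^{\mp\pi imnq/p}U^mW^n$, hence $\det\varrho(T_\nu)=(-1)^{qmn}$. By \eqref{fe},
$$D_0(w+\nu)=(-1)^{qmn}e^{p\pi w\cdot\nu+p\pi|\nu|^2/2}D_0(w+iv_\nu).$$
Comparing the coefficients of $e^{p\pi w\cdot\nu}$ gives $d_\nu(0)=(-1)^{qmn}e^{-p\pi|\nu|^2/2}d_0(0)$.

(ii) Take $w=\nu$ in \eqref{fact}, write $a_\pm=\rho_{v_\pm}(a)$, and apply $\varrho\circ\rho_v$. We get
$$|D_t(\nu+iv)|\leq e^{p\pi|\nu|^2/2}\,D_t(iv+iv_+)^{1/2}D_t(iv+iv_-)^{1/2}.$$
The mean over $v$ of the left side is at least $|d_\nu(t)|e^{p\pi|\nu|^2}$. By the Cauchy--Schwarz inequality, the mean of the right side is at most $e^{p\pi|\nu|^2/2}d_0(t)$.
\end{proof}

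\begin{thm}\label{rat}
Let $\alpha=\frac pq<1$ with $\gcd(p,q)=1$.

{\em (i)} $K(\gamma)=K(e)$ is the component of $0$ in $\R^2\setminus\{\re w;\ \Theta(w)=0\}$.

{\em (ii)} Let $\ell$ be the length of a shortest non-zero vector of $\Gamma$. If $p\ell^2>3$, then
$$\Big(1-\frac3{p\ell^2}\Big)V\subset K(\varphi)\subset K(\gamma)\subset V .$$

{\em (iii)} $K(\gamma)=V$ if and only if $\Lambda$ has an orthogonal basis and $q$ is even.
\end{thm}

\begin{proof}
(i) This follows from Lemmas \ref{transfer} and \ref{hol} (ii) and Proposition \ref{det} (i).

(ii) Put $\varepsilon=3/(p\ell^2)$. For $w\in(1-\varepsilon)V$ and $\mu\in\Gamma$ we have $w\cdot\mu-\frac12|\mu|^2\leq-\frac\varepsilon2|\mu|^2$. At most $(2k+3)^2$ points of $\Gamma$ satisfy $|\mu|<(k+1)\ell$. So Proposition \ref{det} (ii) gives
$$\sum_{\mu\neq0}|d_\mu(t)|e^{p\pi w\cdot\mu}\leq d_0(t)\sum_{k\geq1}(2k+3)^2e^{-3\pi k^2/2}<d_0(t).$$
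Hence $a^w+t$ is invertible for all $t\geq0$. We conclude by Lemma \ref{hol} (i) and Proposition \ref{upper}.

(iii) Assume first that $\mu_1\perp\mu_2$, and set
$$Q_j=e^{-p\pi|\mu_j|^2/2},\qquad\zeta_j=e^{p\pi w\cdot\mu_j},\qquad\vartheta_j(\zeta)=\sum_nQ_j^{n^2}\zeta^n .$$
By Jacobi's triple product, the zeros of $\vartheta_j$ are the points $-Q_j^{2k+1}$, $k\in\Z$. If $q$ is even, then $\Theta=\vartheta_1(\zeta_1)\vartheta_2(\zeta_2)$. Its zeros have $\re w\cdot\mu_j\in(\Z+\frac12)|\mu_j|^2$ for $j=1$ or $j=2$, so $K(\gamma)=V$.

If $q$ is odd, we take $\zeta_2=-1$ and obtain
$$\Theta=\vartheta_1(\zeta_1)\sum_{n\text{ even}}Q_2^{n^2}-\vartheta_1(-\zeta_1)\sum_{n\text{ odd}}Q_2^{n^2}.$$
This is positive at $\zeta_1=-1$, because $D_0>0$ on $i\R^2$. It is negative at $\zeta_1=-Q_1^{-1}$. So it vanishes in between, and
\begin{equation}\label{odd}
u\mu_1\notin K(\gamma)\quad\text{for some }u\in(0,\tfrac12).
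\end{equation}

It remains to show that $K(\gamma)=V$ forces $\Gamma$ to have an orthogonal basis. In that case $a^w$ is invertible on each $V+\nu$, by \eqref{fe}. So the real parts of the zeros of $\Theta$ lie in the union $\Sigma$ of the edges of the Voronoi tiling. By (i), $\Theta$ does have zeros.

Take a small non-constant holomorphic disc in the zero set. Its real part lies in finitely many lines. By analyticity it lies in one of them, so $w\cdot\nu$ is constant on the disc for some real $\nu\neq0$. Then $\Theta$ vanishes on a whole complex line $w\cdot\nu=\text{const}$, and $\Sigma$ contains a line. If $\Gamma$ has no orthogonal basis, $V$ is a hexagon. Three edges then meet at each vertex, at angles less than $\pi$, and $\Sigma$ contains no line.
\end{proof}

We finally translate these results into pointwise decay.

\begin{cor}
{\em (i)} For every lattice of covolume less than one, each of $\gamma$, $\varphi$ and their Fourier transforms has a finite and positive rate of exponential decay.

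{\em (ii)} Let $\Lambda=c\Z\times d\Z$ with $0<cd<1$ and $c,d>0$. Then
$$\limsup_{|t|\to\infty}\frac{\log|\gamma(t)|}{|t|}\geq-\frac\pi{2d},$$
with equality if and only if $cd$ is irrational or has an even denominator in lowest terms. For irrational $cd$, equality also holds with $\varphi$ in place of $\gamma$. The same statements hold for the Fourier transforms, with $\frac\pi{2c}$ in place of $\frac\pi{2d}$.
\end{cor}

\begin{proof}
Let $f=bg$ be $\gamma$ or $\varphi$, and put $r=\sup\{u;\ (u,0)\in K(f)\}$. Proposition \ref{upper} gives $0<r<\infty$. We claim that
$$\limsup_{|t|\to\infty}|t|^{-1}\log|f(t)|=-\pi r .$$
If $0<u<r$, then $\sum_{\mu=(x,\xi)}|\hat b(\mu)|e^{\pi u|x|}<\infty$, since $K(b)$ is symmetric. The expansion $f=\sum_\mu\hat b(\mu)T_\mu g$ then gives $f(t)=O(e^{-\pi u|t|})$. Conversely, such a bound for some $u>0$ implies $\langle f,T_{(x,\xi)}g\rangle=O(e^{-\pi u|x|})$. Since $0\in K(f)$, convexity gives $u\leq r$. This proves the claim.

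The Fourier transforms of $\gamma$ and $\varphi$ are the canonical windows of the lattice rotated by a right angle, so (i) follows. In (ii) we have $\Gamma=d^{-1}\Z\times c^{-1}\Z$ and $V=(-\frac1{2d},\frac1{2d})\times(-\frac1{2c},\frac1{2c})$. The statements follow from Theorems \ref{irr} and \ref{rat} (iii) and from \eqref{odd}.
\end{proof}

\appendix
\section{}

Here we prove Proposition \ref{quant}. Notation is as in Section 2.

Let $\Delta_n$ be the Fuglede--Kadison determinant for the non-normalized trace on $M_n(\A)$. Let $A\in GL_n(C(\T))$, and let $\chi_1,\dots,\chi_n$ be the Lyapunov exponents, with multiplicities, of the cocycle that $A$ defines over the irrational rotation. Deninger's theorem (\cite[Thm.~9]{De}) states that
\begin{equation}\label{den}
\log\Delta_n(1-AW)=\sum_{j=1}^n\max(\chi_j,0).
\end{equation}

\begin{lem}\label{poly}
Let $P=1+P_1W+\dots+P_nW^n$, with $P_k\in C(\T)$ and $P_n$ invertible. Then $L_P$ is piecewise affine with integer slopes.
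\end{lem}

\begin{proof}
Let $A$ be the matrix with first row $(-P_1,\dots,-P_n)$, with entries $1$ just below the diagonal, and with zeros elsewhere. It is invertible. The lower right $(n-1)\times(n-1)$ block of $1-e^sAW$ is unipotent and triangular, and its Schur complement is $P(s)$. Hence $\Delta(P(s))=\Delta_n(1-e^sAW)$. The exponents of $e^sA$ are $s+\chi_j$, so \eqref{den} gives $L_P(s)=\sum_j\max(s+\chi_j,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quant}]
We reduce to Lemma \ref{poly} by a Weierstrass preparation argument. Replacing $b$ by $b(s_*)$, with $s_0<s_*<s_1$, we may assume that $s_0<0<s_1$. For series $y=\sum_ky_kW^k$ we use the submultiplicative norms
$$\|y\|_s=\sum_k\|y_k\|e^{ks},\qquad\|y\|_*=\sum_{k\leq0}\|y_k\|e^{ks_0}+\sum_{k>0}\|y_k\|e^{ks_1}.$$
Note that $\|y(s)\|\leq\|y\|_s\leq\|y\|_*$ for $s\in[s_0,s_1]$.

By Lemma \ref{hol} (ii), $b(s_j)^{-1}$ has absolutely summable Fourier coefficients. Thus $b$ has an inverse of finite $\|\cdot\|_{s_j}$ norm. Truncating it, we find Laurent polynomials $r_0,r_1$ in $W$ such that
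$$\|r_jb-1\|_{s_j}<\tfrac1{20},\qquad j=0,1 .$$
After adding small multiples of further powers of $W$, we may assume that the lowest coefficient of $r_0$ and the highest coefficient of $r_1$ are non-zero scalars.

Put $r=r_0+W^nr_1$ and $c=rb$. If $n$ is large, both extreme coefficients of $r$ are non-zero scalars, and
\begin{align*}
\|c-1\|_{s_0}&\leq\|r_0b-1\|_{s_0}+e^{ns_0}\|r_1b\|_{s_0}<\tfrac1{10},\\
\|cW^{-n}-1\|_{s_1}&\leq e^{-ns_1}\|r_0b\|_{s_1}+\|r_1b-1\|_{s_1}<\tfrac1{10}.
\end{align*}

Let $\Pi_-$ and $\Pi_+$ retain the terms of a series with $k\leq0$ and with $k>0$, respectively. On the Banach algebra $\{y;\ \|y\|_*<\infty\}$ consider the linear map
$$\Phi(y)=\Pi_-(yc)+\Pi_+(ycW^{-n}).$$
The two estimates above give $\|\Phi(y)-y\|_*\leq\frac15\|y\|_*$. So there is an element $u$ with $\Phi(u)=1$ and $\|u-1\|_*\leq\frac14$.

The equation $\Phi(u)=1$ says that
$$P=uc=1+P_1W+\dots+P_nW^n .$$
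The coefficient $P_n$ is the constant term of $ucW^{-n}$. Since $\|ucW^{-n}-1\|_{s_1}\leq\frac54\cdot\frac{11}{10}-1<1$, it is invertible.

The series for $\log u$ converges in the norm $\|\cdot\|_*$. Therefore $\log\Delta(u(s))=\re\tau(\log u)$ does not depend on $s\in[s_0,s_1]$. From $P=urb$ we obtain
$$L_b=L_P-L_r-\re\tau(\log u)\qquad\text{on }[s_0,s_1].$$
Lemma \ref{poly} applies to $P$. It also applies to $r$, after a scalar multiple of a power of $W$ has been factored out, which changes $L_r$ by an affine function of integer slope. So $L_b$ is piecewise affine with integer slopes.
\end{proof}

\end{document}
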